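\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newcommand\E{\mathsf{E}}
\renewcommand\P{\mathsf{P}}
\newcommand\Var{\mathsf{Var}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathsf{g}}
\newcommand\f{\mathsf{f}}
\newcommand\w{\mathsf{w}}
\newcommand\dist{\mathrm{dist}}
\newcommand\head[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{Optimal rates for the stability and the localisability functions of multistable motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A multistable motion with $C^1$ stability function $\alpha$ and localisability function $H$ is observed at $N$ equidistant times. For the multistable L\'evy motion with $1<\alpha_-\le\alpha\le\alpha_+<2$, we prove that the pointwise minimax rate is $(N\log^2N)^{-1/3}$ if $\alpha_+\ge3/2$, and $(N^{1/\alpha_+}\log N)^{-1/2}$ if $\alpha_+<3/2$. For the linear multifractional multistable motion with $\alpha>1$, we estimate both functions at the rate $(N\log^2N)^{-1/3}$. There the exponent $1/3$ is always optimal, and the logarithmic factor is optimal where $H<2-2/\alpha$.
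\end{abstract}

\section{Introduction}

Multistable processes model signals whose roughness and jump activity both change in time. Near a time $t$, such a process resembles an $\alpha(t)$-stable, $H(t)$-self-similar process. They were introduced in \cite{FLV}, and the series representation used below comes from \cite{LGLV}. The two basic examples are the multistable L\'evy motion and the linear multifractional multistable motion (Lmmm).

Le Gu\'evel \cite{LG} constructed estimators of $\alpha(t_0)$ and $H(t_0)$ from one discretely observed path. He proved their consistency under general conditions, which he verified for the L\'evy motion with $\alpha>1$ and for the Lmmm with $H\ge1/\alpha$. His estimator of $H$ has a bias of order $1/\log N$. For the L\'evy motion he also obtained a central limit theorem, whose rate exponent is below $(\alpha-1)/(3\alpha+2)<1/8$. A test of multistability followed in \cite{LG2}. When $\alpha$ is constant, Ayache and Hamonier \cite{AH} estimated $H$ uniformly, and Dang \cite{Dang} reached the exponent $\alpha(1-H)/(4+2\alpha)<1/4$ for both parameters. The case of constant $\alpha$ and $H$ is treated in \cite{MOP}, and the Gaussian case in \cite{SH,MW}, with minimax bounds in \cite{SH}. We know of no earlier lower bound for multistable processes.

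The purpose of this work is to find the optimal rates for the two examples. For the L\'evy motion we determine the minimax rate exactly, on the whole range $1<\alpha<2$. It changes form at $\alpha=3/2$, and below this value it is polynomially faster than the usual rate $N^{-1/3}$ for a $C^1$ function. The reason is that the variations of $\alpha$ create a drift whose coefficient can be recovered from the past of the path. For the Lmmm this coefficient depends on jumps outside the observation interval, and we prove that the optimal exponent stays equal to $1/3$ for all $\alpha>1$. Our theorems concern these two processes, not the abstract class of kernels of \cite{LG}.

Several ingredients are borrowed. The drift appears in the semimartingale decomposition of \cite{LLL}. For stable L\'evy processes, the logarithmic gain in estimating $\alpha$ and the fast estimation of a drift are known \cite{AJ,Mas}. Empirical characteristic functions of higher order differences are used in \cite{MOP}, and cancellation of biases between scales in \cite{JT,Bull}. That large jumps reveal a linear filter unusually fast is classical in time series \cite{DR}. The lower bounds for the Lmmm use the conditionally Gaussian form of stable series \cite{ST} and a change of variables of Ramer's type \cite{Ram}.

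Section \ref{model} describes the model and Section \ref{constr} the estimators. The main results are in Section \ref{main} and the intermediate ones in Section \ref{inter}. Section \ref{exa} gives examples and lists the cases left open. All proofs are in Section \ref{proofs}.

\section{Model}\label{model}

\head{Series representation}

We write $a=1/\alpha$, $d=H-a$ and $\theta=(a,d)$. Let $\Pi$ be a Poisson process on $\R^2$ with intensity $\mu=\frac12dx\,dy$, and put
\[
w_a(y)=c(a)\,\mathrm{sgn}(y)|y|^{-a},\qquad c(a)=\Big(\frac2\pi\Gamma(\alpha)\sin\frac{\pi\alpha}2\Big)^{a}.
\]
Sums over $\Pi$ are limits in probability along sets symmetric in $y$. For $f\in L^\alpha$, the sum $\sum_{(x,y)\in\Pi}w_a(y)f(x)$ is symmetric $\alpha$-stable with scale $\|f\|_\alpha$. This is the Ferguson-Klass-LePage series: in the notation of \cite{LG}, the points of $\Pi$ are $(V_i,\gamma_i\Gamma_i/r(V_i))$.

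\head{Multistable motions}

For $t\in[0,1]$, let
\[
\Phi(t,\theta;x,y)=w_a(y)\big(\kappa_d(t-x)-\kappa_d(-x)\big),\quad F(t,\theta)=\sum_{p\in\Pi}\Phi(t,\theta;p),\quad Y(t)=F(t,\theta(t)).
\]
\begin{itemize}
\item The \emph{multistable L\'evy motion} has $d=0$ and $\kappa_0=\mathbf 1_{[0,\infty)}$. We fix $1<\alpha_-<\alpha_+<2$ and set $\Theta=\{(\alpha,1/\alpha):\alpha_-\le\alpha\le\alpha_+\}$. Here $\theta$ is identified with $a$.
\item The \emph{Lmmm} has $\kappa_d(u)=|u|^d$. We fix a compact set $\Theta\subset(0,2)\times(0,1)$ of values of $(\alpha,H)$ that avoids the curve $H=1/\alpha$, on which the kernel vanishes.
\end{itemize}

\head{Rates}

Fix $L>0$ and $t_0\in(0,1)$. Let $\mathcal C$ be the class of $C^1$ maps $(\alpha,H):[0,1]\to\Theta$ whose derivatives are bounded by $L$. We observe $Y(k/N)$ for $0\le k\le N$. The symbols $O$, $O_\P$, $o_\P$ and ``w.h.p.'' (with probability tending to one) are understood uniformly on $\mathcal C$.

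A sequence $\rho_N$ is \emph{attainable} if some estimator has error $O_\P(\rho_N)$. It is a \emph{lower rate} if there is $c>0$ such that, for large $N$, every estimator satisfies $\sup_{\mathcal C}\P(|\text{error}|\ge c\rho_N)\ge c$. It is the \emph{minimax rate} if it is both.

\section{Construction of the estimators}\label{constr}

Throughout,
\[
\ell=\log N,\qquad r_N=(N\ell^2)^{-1/3},\qquad k_0=\lceil Nt_0\rceil .
\]
We write $a_k=a(k/N)$, and likewise for the other parameters. Minimisers are chosen measurably. An estimator whose formula is undefined takes an arbitrary admissible value.

\subsection{The localisability function}

Fix integers $m\ge2$ and $K$ with $\alpha(m-H)>1$ and $K(1-H)\ge3$ on $\Theta$. Let $\nabla$ be the forward difference with unit step, and put
\[
D_k=\nabla^m[Y(\cdot/N)](k),\quad g_d=\nabla^m\kappa_d,\quad n=\lceil Nr_N\rceil,\quad I=\{k_0,\dots,k_0+n-1\}.
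\]
Note that $n^{-1/2}\asymp\ell r_N$. The variable $D_k$ is nearly stable with scale $\|g_d\|_\alpha N^{-H}$, up to a shift caused by the variation of $\theta$. The combination $T$ below cancels the effect of this shift.

Let $\hat s$ be the smallest element of $2^\Z$ that exceeds at least half of the $|D_k|$, $k\in I$. With $P(X)=\prod_{l=1}^K(4^l-X)=\sum_jP_jX^j$, set
\[
\mathcal E(\xi)=\frac1n\sum_{k\in I}\cos(\xi D_k/\hat s),\qquad T(\xi)=-\sum_jP_j\log\mathcal E(2^j\xi).
\]
Define $(\bar\alpha,\hat H_N(t_0))$ as a minimiser over $(\alpha,H)\in\Theta$ of
\begin{equation}\label{contrast}
\sum_{\xi=1,2}\Big|\log T(\xi)-\log P(2^\alpha)-\alpha\log\big(\xi\|g_d\|_\alpha N^{-H}/\hat s\big)\Big|.
\end{equation}

\subsection{The stability function of the Lmmm}

Our error bound for $\bar\alpha$ is too large by a factor $\ell$. We remove this factor by reading $d$ from the shape of the largest peak. Let $\mathcal D$ be the range of $d$ on $\Theta$. Fix an integer $J>m$ such that $|g_d(u)|<\frac12\min_{[1,2]}|g_d|$ for $|u|\ge J$ and $d\in\mathcal D$. Let $k^\sharp$ maximise $|D_k|$ on $I$, and put $k'=k^\sharp+J+1$. Let $(\hat u,\hat d)$ minimise
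\[
\sum_{i=1,2}\Big|\frac{D_{k'+i}}{D_{k'}}-\frac{g_d(u+i)}{g_d(u)}\Big|\qquad\text{over }[1,2J+1]\times\mathcal D .
\]
We define $1/\hat\alpha_N(t_0)$ as the projection of $\hat H_N(t_0)-\hat d$ on $[\min_\Theta a,\max_\Theta a]$.

\subsection{A recursive estimator for the L\'evy motion}\label{rec}

Put $\beta=1/\alpha_+$, $\mathcal A=[\beta,1/\alpha_-]$ and $\dot F=\partial_aF$. Let $\mathcal F_j$ be generated by the points with $x\le j/N$. Then
\begin{equation}\label{incr}
Y_j:=Y(\tfrac jN)-Y(\tfrac{j-1}N)=N^{-a_j}(Z_j+b_j),\qquad b_j=N^{a_j}\big(F(\tfrac{j-1}N,a_j)-F(\tfrac{j-1}N,a_{j-1})\big),
\end{equation}
where $Z_j$ is standard symmetric $\alpha_j$-stable and independent of $\mathcal F_{j-1}$. The drift $N^{-a_j}b_j$ is close to $G_j(a_j-a_{j-1})$, with $G_j=\dot F(\frac{j-1}N,a_j)$. By estimating both the drift and $G_j$, we can correct the bias of a long window. We do this when $\beta>2/3$.

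Let $\f(z;a,\sigma,b)$ be the density of $e^\sigma(Z+b)$, where $Z$ is standard symmetric $(1/a)$-stable. For $\tilde a\in\mathcal A$, consider at $(\tilde a,0,0)$ the functions
\[
\partial_b^l\f/l!,\qquad\partial_b^l\partial_\sigma\f,\qquad\partial_b^l\partial_a\f\qquad(0\le l\le K).
\]
Their Fourier transforms are nonzero multiples of $\xi^le^{-|\xi|^{\alpha}}$ times $1$, $l-\alpha|\xi|^\alpha$ and $|\xi|^\alpha\log|\xi|$, with $\alpha=1/\tilde a$. So they are linearly independent and have an $L^2$-dual basis in their span. Let $\psi_0(\tilde a,\cdot)$ be the element dual to $\partial_\sigma\f$. For odd $l\le K$, let $\psi_l(\tilde a,\cdot)$ be the element dual to $\partial_b^l\f/l!$; it is an odd function. All these functions are uniformly bounded.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $y_N=N^{1/(2-\beta)}$ and
\begin{gather*}
q_a(y)=\partial_aw_a(y)\,\chi(|y|/y_N)\big(1-\chi(\ell|y|)\big),\qquad h_{a,\tilde a}=q_a\circ w_{\tilde a}^{-1},\qquad h_{a,\tilde a}(0)=0,\\
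\gamma_l(a,\tilde a)=\frac1{l!}\int h_{a,\tilde a}(N^{-\tilde a}z)\,\partial_b^l\f(z;\tilde a,0,0)\,dz .
\end{gather*}
Given $\tilde a_1,\dots,\tilde a_j$, write $\psi_{l,j}=\psi_l(\tilde a_j,N^{\tilde a_j}Y_j)$ and define
\begin{gather*}
A_j=\tilde a_j-\psi_{0,j}/\ell,\qquad B_j=N^{-\tilde a_j}\psi_{1,j},\\
\Gamma_j(a)=h_{a,\tilde a_j}(Y_j)-\sum_{l\le K\text{ odd}}\gamma_l(a,\tilde a_j)\psi_{l,j},\qquad\tilde G_j=\sum_{i<j}\Gamma_i(\tilde a_j).
\end{gather*}
Thus $A_j$, $B_j$ and $\tilde G_j$ estimate $a_j$, the drift and $G_j$.

Let $n_-=\lceil N^{2/3}\rceil$ and $n_+=\lfloor N^\beta/\ell\rfloor$. For $k\le n_-$, let $\tilde a_k$ be $\hat H_N(0)$ rounded down to the grid $\beta+N^{-1/3}\Z$. For $k>n_-$, let $n_k$ be the largest integer $\nu\in[n_-,\min(n_+,k-1)]$ such that
\begin{equation}\label{window}
|\tilde G_j|\ge\nu N^{-\beta}\qquad\text{for all }k-\nu\le j<k,
\end{equation}
and let $n_k=n_-$ if there is none. Then $\tilde a_k$ is the projection on $\mathcal A$ of
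\begin{equation}\label{update}
\frac1\nu\sum_{j=k-\nu}^{k-1}\Big(A_j+(j-k+\nu)\frac{B_j}{\tilde G_j}\mathbf 1_{\{|\tilde G_j|\ge\nu N^{-\beta}\}}\Big),\qquad\nu=n_k .
\end{equation}

\section{Main results}\label{main}

\subsection{Multistable L\'evy motion}

\begin{theo}\label{thLevy}
For the multistable L\'evy motion, the minimax rate for $\alpha(t_0)$, and for $H(t_0)=1/\alpha(t_0)$, is
\[
\rho_N=\begin{cases}(N\log^2N)^{-1/3}&\text{if }\alpha_+\ge3/2,\\ (N^{1/\alpha_+}\log N)^{-1/2}&\text{if }\alpha_+<3/2.\end{cases}
\]
For $H(t_0)$ it is attained by $\hat H_N(t_0)$ in the first case and by $\tilde a_{k_0}$ in the second. For $\alpha(t_0)$ it is attained by their reciprocals.
\end{theo}

\subsection{Linear multifractional multistable motion}

Fix $0<\gamma<\min_\Theta\alpha(1-2H/3)$ and put $\varepsilon_N=\max(r_N,N^{-\gamma})$. If $1/\alpha+2H<3$ on $\Theta$, we take $\gamma>1/3$, so that $\varepsilon_N=r_N$ for large $N$. This applies whenever $\alpha\ge1$ on $\Theta$.

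\begin{theo}\label{thLmmm}
For the Lmmm, the following statements hold for both $\alpha(t_0)$ and $H(t_0)$.
\begin{itemize}
\item[(i)] The estimators $\hat\alpha_N(t_0)$ and $\hat H_N(t_0)$ have error $O_\P(\varepsilon_N)$. In particular they attain $(N\log^2N)^{-1/3}$ if $1/\alpha+2H<3$ on $\Theta$.
\item[(ii)] If $\Theta$ has an interior point with $H<2-2/\alpha$, then $(N\log^2N)^{-1/3}$ is a lower rate.
\item[(iii)] If $\Theta$ has an interior point with $\alpha>1$, then $N^{-1/3-\delta}$ is a lower rate for every $\delta>0$.
\end{itemize}
\end{theo}

\noindent{\bf Remark.} The estimators are bounded, so they are also consistent in every $L^r$, pointwise and after integration in $t_0$. For the Lmmm this gives the conclusions of \cite{LG}, for the present estimators, without the restriction $H\ge1/\alpha$.

\section{Intermediate results}\label{inter}

We use four classical facts. The first follows by truncation and Chebyshev's inequality. The next two are in \cite{LP}. The last is the differentiated tail expansion of stable densities \cite{Zol}.
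\begin{itemize}
\item[(P1)] If $\Psi$ is odd in $y$, then $\P(|\sum_\Pi\Psi|>\lambda)\le\int\min(1,\Psi^2/\lambda^2)\,d\mu$.
\item[(P2)] (Mecke) $\E\sum_{p\in\Pi}\Psi(p,\Pi\setminus p)=\int\E\Psi(p,\Pi)\,\mu(dp)$ for $\Psi\ge0$, and similarly for tuples of distinct points.
\item[(P3)] (Poincar\'e) $\Var\,\Psi(\Pi)\le\int\E\big(\Psi(\Pi\cup p)-\Psi(\Pi)\big)^2\mu(dp)$ for square integrable $\Psi(\Pi)$.
\item[(P4)] Locally uniformly in the parameters, $\f\asymp(1+|z|)^{-1-\alpha}$. Moreover $\partial_b^l\f$, $\partial_b^l\partial_\sigma\f$ and $\partial_b^l\partial_a\f$ are $O\big((1+|z|)^{-1-\alpha-l}\log(2+|z|)\big)$ for each $l\ge0$.
\end{itemize}
We also use that $\int\min(1,B^2w_a(y)^2)\,dy$ is a constant multiple of $|B|^\alpha$.

The first lemma describes the differences $D_k$. A star denotes a value at $t_0$.

\begin{lem}\label{local}
Let $Y$ be either process; for the L\'evy motion, $t_0=0$ is allowed. Put
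\[
\Phi_k(x,y)=N^{H_*-d_k}w_{a_k}(y)g_{d_k}(k-Nx),\qquad U_k=\sum_{p\in\Pi}\Phi_k(p).
\]
There are bounded deterministic vectors $u_k$, a vector $G=O_\P(1)$ and $\delta_0>0$ such that
\begin{gather*}
N^{H_*}D_k=U_k+N^{H_*-1}u_k\cdot G+R_k\qquad(k\in I),\\
\max_{k\in I}\E\min(1,|R_k|)=O(\varepsilon_N),\qquad\max_{k\in I}|R_k|=o_\P(n^{a_*}N^{-1/3-\delta_0}).
\end{gather*}
If the functions $\phi_k$ and $\phi_k'$ are uniformly bounded, then $\Var\sum_{k\in I}\phi_k(U_k)=O(n)$.
\end{lem}

\begin{lem}\label{shape}
The function $\log\|g_d\|_\alpha$ is Lipschitz on $\Theta$. For the Lmmm, the map $(u,d)\mapsto\big(g_d(u+i)/g_d(u)\big)_{i=1,2}$ is injective on $[1,2J+1]\times\mathcal D$, with Lipschitz inverse.
\end{lem}

The next lemma controls one step of the recursion. Let $e_j=\tilde a_j-a_j$, and let $\E_j$, $\Var_j$ be conditional on $\mathcal F_{j-1}$. We write $X\prec X'$ for $|X|\le C\ell^CX'$.

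\begin{lem}\label{step}
Start the recursion of Section \ref{rec} from a deterministic value. On the event
\begin{equation}\label{regular}
|e_j|\le1/\ell,\qquad\|F(\tfrac{j-1}N,\cdot)\|_{C^2(\mathcal A)}\le\ell,
\end{equation}
we have
\[
\E_jA_j=a_j+O(\ell e_j^2+N^{-2}),\qquad\E_jB_j=G_j(a_j-a_{j-1})+O(\ell^2|e_j|/N+\ell/N^2).
\]
Let $Q_j(a)$ be the sum of $q_a(y)$ over the points with $j-1<Nx\le j$. On the same event, for $a\in\mathcal A$ and $i=0,1$,
\[
\E_j\,\partial_a^i(\Gamma_j-Q_j)(a)\prec\frac{|e_j|}N+\frac1{N^2},\qquad\Var_j\,\partial_a^i(\Gamma_j-Q_j)(a)\prec\frac{e_j^2+N^{1-2\beta}}N .
\]
\end{lem}

The last two lemmas serve for the lower bounds. For a positive definite matrix $\Sigma$, put $\|f\|_\Sigma^2=f^T\Sigma^{-1}f$.

\begin{lem}\label{gauss}
Let $(\g_i)$ be independent standard Gaussian variables. Let $u_i\in\R^N$ be such that $\Sigma=\sum_iu_iu_i^T$ is finite and invertible. Let $R_i:\R\to\R^N$ be Lipschitz with $R_i(0)=0$, all but at most one being odd. Suppose that $\vartheta^2=\sum_i\sup\|R_i'\|_\Sigma^2$ is finite. Then the law of $\sum_i(u_i\g_i+R_i(\g_i))$ is within $2\vartheta$ of $\mathcal N(0,\Sigma)$ in total variation.
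\end{lem}

Let $-1<d<1/2$, $d\ne0$, and $f_v(k)=|k-v|^d-|v|^d$. For a real sequence $\w$ supported in $\{0,\dots,N\}$ with zero sum, and any sequence $f$, put
\[
\|\w\|^2=\int_{-\pi}^\pi|\hat\w(\omega)|^2|\omega|^{-2-2d}d\omega,\qquad\|f\|_*=\sup_{\w\neq0}\frac{|\sum_k\w_kf(k)|}{\|\w\|}.
\]
The seminorm $\|\cdot\|_*$ vanishes on constants. A sequence with $f(0)=0$ is identified with the vector $(f(k))_{1\le k\le N}$.

\begin{lem}\label{cov}
Let $(v,s)$ range over a Poisson process on $\R\times(0,\infty)$ with intensity $cs^{-1-\alpha}dv\,ds$, where $0<\alpha<2$. There is an interval $\mathcal J\subset(0,1)$, bounded away from $0$ and $1$ if $d<0$, such that
\[
\Sigma_0=\sum_{v\in\Z+\mathcal J,\ s\le1}s^2f_vf_v^T
\]
is a.s.\ invertible and $\E\|f\|_{\Sigma_0}^2\le C\|f\|_*^2$ for every deterministic $f$ with $f(0)=0$. Neither $\mathcal J$ nor $C$ depends on $N$.
\end{lem}

\section{Examples and open cases}\label{exa}

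For the L\'evy motion with $1.1\le\alpha\le1.25$, the minimax rate is $N^{-2/5}(\log N)^{-1/2}$, whereas the exponent in the central limit theorem of \cite{LG} is below $1/23$. For the Lmmm with $\Theta=[1.6,1.9]\times[0.7,0.9]$, the minimax rate is $r_N$ for both functions. For $\Theta=[1.2,1.4]\times[0.85,0.95]$, the optimal exponent is $1/3$, so the acceleration found for the L\'evy motion does not occur.

Two questions remain open for the Lmmm. When $\alpha>1$ and $H\ge2-2/\alpha$ throughout $\Theta$, our bounds differ by a factor $N^{o(1)}$. We also do not know the optimal exponent when $\alpha\le1$ throughout $\Theta$, or when $1/\alpha+2H>3$ somewhere on $\Theta$.

\section{Proofs}\label{proofs}

The positive constants $c$, $C$ may change from line to line, and $\delta>0$ is a sufficiently small constant.

\head{Proof of Lemma \ref{local}}

Let $\Psi_t$ be the supremum, over $|\theta-\theta_*|\le\delta$, of the moduli of $\Phi(t,\theta;\cdot)$ and of its $\theta$-derivatives of order at most two. Then
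\[
\Psi_t(x,y)\le C\max_\pm|y|^{-a_*\pm2\delta}\times\begin{cases}1+|t-x|^{d_*-2\delta}+|x|^{d_*-2\delta},&|x|\le2,\\|x|^{d_*-1+2\delta},&|x|>2.\end{cases}
\]
Since $0<H_*<1$, the last factor is bounded in $L^q$ for $q$ near $\alpha_*$. Integrating first in $y$ gives
\begin{equation}\label{env}
\int\min(1,\Psi_t^2/\lambda^2)\,d\mu\le C\lambda^{-\alpha_*+O(\delta)}\qquad(\lambda\ge1).
\end{equation}
Put $G=\sum_\Pi\partial_\theta\Phi(t_0,\theta_*)$ and $u_k=N\nabla^m\theta_k$. Then $u_k$ is bounded, and $G=O_\P(1)$ by (P1).

The variable $U_k$ is obtained from $N^{H_*}D_k$ by replacing every $\theta_{k+j}$ with $\theta_k$. By the mean value theorem, the summand of $R_k$ is therefore at most
\[
CN^{H_*-1}\sum_{j=0}^m\ \sup_{|\theta-\theta_*|\le Cr_N}\big|\partial_\theta\Phi(\tfrac{k+j}N,\theta)-\partial_\theta\Phi(t_0,\theta_*)\big|.
\]
We have $|\partial_\theta\Phi(t_0,\theta)-\partial_\theta\Phi(t_0,\theta_*)|\le Cr_N\Psi_{t_0}$. For $0<\tau\le Cr_N$,
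\[
\Phi(t_0+\tau,\theta;x,y)-\Phi(t_0,\theta;x,y)=\tau^{a+d}\,\Phi\big(1,\theta;(x-t_0)/\tau,\tau y\big),
\]
and this change of variables preserves $\mu$. Put $\rho=N^{H_*-1}r_N^{H_*-\delta}=N^{-(1-2H_*/3)+O(\delta)}$. By (P1) and \eqref{env},
\[
\P(|R_k|>\lambda\rho)\le C\lambda^{-\alpha_*+O(\delta)}\qquad(\lambda\ge1).
\]
Hence $\E\min(1,|R_k|)\le C\rho^{\min(1,\alpha_*)-O(\delta)}$, and a union bound gives $\max_k|R_k|=O_\P(\rho n^{a_*+O(\delta)})$. Both claims on $R_k$ follow, since $1-2H/3>1/3$ on $\Theta$.

As $\alpha d>-1$ and $\alpha(m-d)>2$ on $\Theta$, we have
\begin{equation}\label{gbar}
|g_d(u)|^\alpha\le\bar g(u):=C\,\dist(u,\Z)^{-1+c}(1+|u|)^{-2-c}.
\end{equation}
By (P3) and Minkowski's inequality in $y$, the variance is at most
\[
C\int\Big(\sum_{k\in I}\min(1,|\Phi_k|)\Big)^2d\mu\le C\int\Big(\sum_{k\in I}\bar g(k-v)^{1/2}\Big)^2dv\le Cn.\qquad\square
\]

\head{Proof of Lemma \ref{shape}}

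The first claim is clear for the L\'evy motion, so consider the Lmmm. For $u>0$,
\[
g_d(u)=\frac{(-1)^m}{\Gamma(-d)}\int_0^\infty e^{-\lambda u}\lambda^{-d-1}(1-e^{-\lambda})^m\,d\lambda .
\]
By symmetry, $g_d$ has no zero outside $[-m,0]$. The first claim follows by differentiating $\int|g_d|^\alpha$. When $\alpha<1$, the derivative involves $|g_d|^{\alpha-1}$, so we check that the zeros of $g_d$ are simple. In that case $d<0$, and $|u|^d$ is a positive mixture of the functions $e^{-\lambda|u|}$. Every Taylor remainder of $(1-x)^m$, $0<x<1$, has the sign of its first term. Apply this with $x=e^{-\lambda}$ to the terms of $\nabla^me^{-\lambda|\cdot|}$ on either side of $u$. It shows that $g_d'$ has a strict constant sign between consecutive integers of $[-m,0]$.

The two ratios are the means of $e^{-\lambda}$ and $e^{-2\lambda}$ under the probability density $\pi_{u,d}$ proportional to the integrand above. Let $\Delta$ be a difference of two distinct such densities, or a nontrivial directional derivative of $\pi_{u,d}$. It has the sign of a nonzero combination of $1$, $\lambda$ and $\log\lambda$, so it changes sign at most twice. Some nonzero polynomial of degree at most two in $e^{-\lambda}$ has the same signs, and so is not orthogonal to $\Delta$. Since $\int\Delta=0$, the map is an injective immersion of $(0,\infty)\times(-\infty,m)$. It is thus bi-Lipschitz on compact sets. $\square$

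\head{Proof of Lemma \ref{step}}

Given $\mathcal F_{j-1}$, the variable $N^{\tilde a_j}Y_j$ has density $\f(\cdot\,;a_j,\ell e_j,b_j)$. On \eqref{regular}, $|b_j|\le C\ell N^{a_j-1}$, so $|b_j|^K\le N^{-2}$ for large $N$. The density is a smooth $L^2$-valued function of its parameters. Taylor's formula and duality give
\begin{equation}\label{psi}
\E_j\psi_{0,j}=\ell e_j+O(\ell^2e_j^2+N^{-2}),\qquad\E_j\psi_{l,j}=b_j^l+O\big(|b_j|(\ell|e_j|+N^{-2})\big)\quad(l\text{ odd}).
\end{equation}
The second formula also uses that the expectation is odd in $b_j$. Since $N^{-a_j}b_j=G_j(a_j-a_{j-1})+O(\ell/N^2)$, the claims on $A_j$ and $B_j$ follow.

Let $h=\partial_a^ih_{a,\tilde a}$ with $|\tilde a-a_j|\le1/\ell$. This function is odd and supported in $cy_N^{-a_j}\le|u|\le C\ell$. It satisfies
\begin{equation}\label{hold}
|h(u)|+|uh'(u)|+|\partial_{\tilde a}h(u)|\prec|u|^{\beta/a_j}.
\end{equation}
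In particular $h$ is H\"older of order $\beta/a_j\le1$, with constant $\prec1$. Now take $\tilde a=\tilde a_j$.

\emph{Mean.} The function $\Upsilon(a',\sigma,b)=\int h(N^{-\tilde a}z)\f(z;a',\sigma,b)\,dz$ is odd in $b$. Let $1\le l\le K+1$, $|a'-a_j|\le1/\ell$ and $|\sigma|,|b|\le1$. By (P4) and \eqref{hold}, the derivatives $\partial_b^l\Upsilon$, $\partial_b^l\partial_\sigma\Upsilon$ and $\partial_b^l\partial_{a'}\Upsilon$ are
\[
\prec N^{-\beta}\int_{c(N/y_N)^{a_j}}^\infty z^{\beta/a_j-2-\alpha_j}\,dz\le CN^{-a_j-1}y_N^{1+a_j-\beta}\le CN^{-a_j}.
\]
Thus $\partial_a^i\gamma_l\prec N^{-a_j}$, and
\[
\E_jh(Y_j)-\sum_{l\le K\text{ odd}}\partial_a^i\gamma_l\,b_j^l\prec N^{-a_j}|b_j|\big(|e_j|+N^{-2}\big).
\]
Together with \eqref{psi}, $N^{-a_j}b_j\prec1/N$ and $\E_jQ_j=0$, this gives the bound on the mean.

\emph{Variance.} The terms with $\psi_{l,j}$ contribute $\prec N^{-2\beta}$. For the others we apply (P3) in the cell $j-1<Nx\le j$. Adding a point with $u=w_{a_j}(y)$ changes $h(Y_j)-\partial_a^iQ_j$ by
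\[
\big[h(Y_j+u)-h(Y_j)-h(u)\big]+\big[h(u)-\partial_a^ih_{a,a_j}(u)\big].
\]
The first bracket is $\prec\min(|Y_j|^{\beta/a_j},|y|^{-\beta})$, and the second is $\prec|e_j||y|^{-\beta}\mathbf 1_{\{|y|\ge c/\ell\}}$. The integral of the square against $dy/N$ is therefore $\prec(|Y_j|^{(2\beta-1)\alpha_j}+e_j^2)/N$. Since $0<2\beta-1<1$, we have $\E_j|Y_j|^{(2\beta-1)\alpha_j}\le CN^{1-2\beta}$. $\square$

\head{Proof of Lemma \ref{gauss}}

Total variation is lower semicontinuous under weak convergence, so it suffices to treat finite families. We may assume $\vartheta\le1/2$. Let $U$ be the matrix with columns $u_i$, and put $S(\g)=U^T\Sigma^{-1}\sum_iR_i(\g_i)$. The vector under study is $U(\g+S(\g))$. The Jacobian matrix $S'$ has Hilbert-Schmidt norm at most $\vartheta$, and $\E|S|^2\le\vartheta^2$ by orthogonality. So $\g\mapsto\g+S(\g)$ is a bi-Lipschitz bijection. The Kullback divergence of the law of $\g+S(\g)$ from that of $\g$ equals
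\[
\E\big[\g\cdot S+\tfrac12|S|^2-\log\det(\mathrm{Id}+S')\big]=\E\big[\tfrac12|S|^2+\mathrm{tr}\,S'-\log\det(\mathrm{Id}+S')\big]\le\tfrac32\vartheta^2,
\]
by Gaussian integration by parts. Pinsker's inequality concludes. $\square$

\head{Proof of Lemma \ref{cov}}

We first find $\mathcal J$ such that, for any $v_j=j+\xi_j$ with $\xi_j\in\mathcal J$,
\begin{equation}\label{sampling}
\sum_{j\in\Z}(\w\cdot f_{v_j})^2\ge c\|\w\|^2 .
\end{equation}
Let $\tau(i)=|i|^d$ for $i\ne0$, with $\tau(0)$ to be chosen. Put $e_\xi(i)=|i+\xi|^d-\tau(i)$. Then $\w\cdot f_{v_j}=(\tau*\w)(j)+(e_{\xi_j}*\w)(j)$.

If $d>0$, take $\tau(0)=0$ and $\mathcal J=(0,\delta)$. Poisson summation gives $\hat\tau(\omega)=-c\sum_l|\omega+2\pi l|^{-1-d}$ for $0<|\omega|\le\pi$, so $\|\tau*\w\|_2\ge c\|\w\|$. The partial sums of $\w$ have $\ell^2$ norm at most $C\|\w\|$, and $\sum_i\sup_\xi|\nabla e_\xi(i)|\le C\delta^d$. By summation by parts, the second term has $\ell^2$ norm at most $C\delta^d\|\w\|$. This gives \eqref{sampling} for small $\delta$.

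If $d<0$, take $\tau(0)$ large and $\mathcal J=\{\xi>0:\tau(0)\le\xi^d\le\tau(0)+1\}$. The classical expansion $\hat\tau(\omega)=\tau(0)+c|\omega|^{-1-d}+O(1)$ gives $\|\tau*\w\|_2\ge c(\|\w\|+\tau(0)\|\w\|_2)$. Also $\sum_i\sup_\xi|e_\xi(i)|\le C$. These constants do not depend on $\tau(0)$, so \eqref{sampling} holds again.

Now let $(v_j,s_j)$ be the point of $(j+\mathcal J)\times(0,1]$ with the largest $s$. The $s_j$ are independent of the $v_j$, and $\E s_j^{-2}\le C$. Invertibility follows from \eqref{sampling}. By \eqref{sampling} and the Riesz representation theorem, there are numbers $\lambda_j$, depending only on $f$ and $(v_j)$, such that
\[
\w\cdot f=\sum_j\lambda_j\,\w\cdot f_{v_j}\ \text{ for all }\w,\qquad\sum_j\lambda_j^2\le C\|f\|_*^2 .
\]
By the Cauchy-Schwarz inequality, $\|f\|_{\Sigma_0}^2\le\sum_j\lambda_j^2/s_j^2$. Take expectations. $\square$

\head{Proof of Theorem \ref{thLmmm}(i), and of the upper bound in Theorem \ref{thLevy} for $\alpha_+\ge3/2$}

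\emph{Step 1: the estimator of $H$.} This step covers both processes, and $t_0=0$ for the L\'evy motion. Put $s=\|g_{d_*}\|_{\alpha_*}N^{-H_*}$. The variable $U_k$ is $\alpha_k$-stable with scale $N^{H_*-H_k}\|g_{d_k}\|_{\alpha_k}$. By Lemma \ref{shape}, this scale is $N^{H_*}s\,(1+O(\ell r_N))$. Lemma \ref{local} and Markov's inequality then give $\log(\hat s/s)=O_\P(1)$. Outside an event of arbitrarily small probability, $\hat s$ takes one of boundedly many values. We may therefore treat it as deterministic, with $\hat s\asymp s$.

Fix $\xi$. Removing the $R_k$ changes $\mathcal E(\xi)$ by $O_\P(\varepsilon_N)$. Expand each cosine in powers of $N^{H_*-1}u_k\cdot G$ up to degree $2K$; the remainder is $O_\P(1/N)$. The coefficient of each monomial in $N^{H_*-1}G$ is an average $n^{-1}\sum\phi_k(U_k)$. By Lemma \ref{local}, it is within $O_\P(n^{-1/2})$ of its mean. The means of odd order vanish by symmetry. Hence
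\[
\mathcal E(\xi)=e^{-|\xi s/\hat s|^{\alpha_*}}\Big(1+\sum_{l=1}^K\eta_l\xi^{2l}\Big)+O_\P(\ell\varepsilon_N),
\]
where the $\eta_l=O_\P(N^{2l(H_*-1)})$ do not depend on $\xi$. Up to $O_\P(1/N)$, the logarithm of the bracket is a combination of $\xi^2,\dots,\xi^{2K}$. Since $P(4^l)=0$ for $1\le l\le K$,
\[
T(\xi)=P(2^{\alpha_*})|\xi s/\hat s|^{\alpha_*}+O_\P(\ell\varepsilon_N),\qquad P(2^{\alpha_*})\ge c.
\]
So \eqref{contrast} is $O_\P(\ell\varepsilon_N)$ at the true value, and hence at the minimiser. Subtracting the expressions for $\xi=1$ and $\xi=2$ gives $\bar\alpha-\alpha_*=O_\P(\ell\varepsilon_N)$. The expression for $\xi=1$ and Lemma \ref{shape} then give
\[
\ell\,|\hat H_N(t_0)-H_*|\le O_\P(\ell\varepsilon_N)+C|\hat H_N(t_0)-H_*|.
\]
Thus $\hat H_N(t_0)-H_*=O_\P(\varepsilon_N)$.

\emph{Step 2: the estimator of $d$.} Put $A=n^{a_*}$ and $v=Nx$. Call $(p,k)\in\Pi\times I$ a \emph{peak} if $|\Phi_k(p)|>A\ell^{-3}$. By \eqref{gbar}, for a given $k$ and a set $S$, the expected number of peaks with $k-v\in S$ is at most $Cn^{-1}\ell^6\int_S\bar g$. Moreover $AN^{-1/3}\ge N^c$, because $a>1/2$ on $\Theta$. By (P2) and the tail bound for the stable variables $U_l$, w.h.p.\ every peak has the following properties:
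\begin{itemize}
\item[(a)] $|k-v|\le N^\delta$ and $\dist(v,\Z)\ge N^{-\delta^2}$;
\item[(b)] every integer $l$ with $|l-k|\le2N^\delta$ belongs to $I$;
\item[(c)] $|U_l-\Phi_l(p)|\le AN^{-1/3-\delta}$ for all these $l$.
\end{itemize}
Write $\Phi_l(p)=z_lg_{d_l}(l-v)$. By (a), $|z_k|\ge AN^{-C\delta^2}$, and so $|y|\le N^C$. W.h.p.\ no point has $|x|\le1$ and $|y|<1/N$. Hence $z_l/z_k=1+O(\ell N^{\delta-1})$ for $l$ as in (b).

For each $k$, the points that do not form a peak with $k$ contribute to $U_k$ a sum of terms bounded by $A\ell^{-3}$, with variance at most $C(A\ell^{-3})^{2-\alpha_*}$. By Bernstein's inequality, w.h.p.\ all these sums are $O(A\ell^{-2})$. On the other hand, the points such that $|\Phi_k(p)|\ge A/\ell$ and $k-v\in[1,2]$ for some $k\in I$ form a set of measure at least $c\ell^{\alpha_*}$. So w.h.p.\ there is one. By (c) and Lemma \ref{local}, $|U_{k^\sharp}|\ge A/(2\ell)$. Consequently there is a peak $(p,k^\sharp)$, and
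\[
N^{H_*}D_l=z_lg_{d_l}(l-v)+O(AN^{-1/3-\delta})\qquad\text{for }|l-k^\sharp|\le2N^\delta .
\]
Compare $k^\sharp$ with an index $l$ such that $l-v\in[1,2]$. The maximality of $|D_{k^\sharp}|$ and the choice of $J$ force $|k^\sharp-v|<J$. So $u=k'-v\in[1,2J+1]$, and
\[
D_{k'+i}/D_{k'}=g_{d_{k'}}(u+i)/g_{d_{k'}}(u)+O(N^{-1/3-\delta/2}),\qquad i=1,2.
\]
Lemma \ref{shape} gives $\hat d=d_{k'}+o(r_N)=d_*+O(r_N)$ w.h.p. With Step 1, $\hat\alpha_N(t_0)-\alpha_*=O_\P(\varepsilon_N)$. $\square$

\head{Proof of the upper bound in Theorem \ref{thLevy} for $\alpha_+<3/2$}

By the previous proof, w.h.p.\ the starting value is one of the grid points within $2N^{-1/3}$ of $a(0)$. There are boundedly many of them, so we may assume that it is deterministic. Then $\tilde a_j$ and $\tilde G_j$ are $\mathcal F_{j-1}$-measurable, and $|e_k|\le CN^{-1/3}$ for $k\le n_-$.

Finitely many points have $0<x\le1$ and $|y|\le1$. The others contribute to $F(t,\cdot)$ a square integrable martingale in the Sobolev space $W^{3,2}(\mathcal A)$. Hence, for any $\alpha_+<2$,
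\begin{equation}\label{tight}
\sup_{t\le1}\|F(t,\cdot)\|_{C^2(\mathcal A)}<\infty\quad\text{a.s.}
\end{equation}

\emph{Step 1: the error on $G_j$.} Put $\lambda=N^{1-3\beta/2-\delta}$. We have $\beta<1$ and $(2\beta-1)-(3\beta-2)(2-\beta)=3(1-\beta)^2>0$. So, for small $\delta$ and large $N$,
\[
N^{-\beta/2}+N^{1/2-\beta}+y_N^{1/2-\beta}\le\lambda N^{-\delta}.
\]
Let $\tau$ be the first $j\le N$ at which \eqref{regular} fails or $\sum_{i\le j}e_i^2>N^{1-\beta+\delta}$, with $\tau=\infty$ if there is none. Then $\{j<\tau\}\in\mathcal F_{j-1}$. In Steps 1 to 3, $k\le\min(\tau,N)$.

We apply Lemma \ref{step} and Doob's inequality in $W^{1,2}(\mathcal A)$ to the stopped sums. W.h.p., uniformly in $k$ and $a$,
\[
\sum_{j<k}(\Gamma_j-Q_j)(a)\prec N^{(\delta-\beta)/2}+N^{1/2-\beta}.
\]
W.h.p.\ no point has $0<x\le1$ and $|y|\le2/\ell$. Doob's inequality for the points with $|y|\ge y_N$ then gives $\sum_{j<k}Q_j(a)-\dot F(\frac{k-1}N,a)\prec y_N^{1/2-\beta}$, with the same uniformity. With \eqref{tight}, we obtain w.h.p.
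\begin{equation}\label{Gerr}
|\tilde G_k-G_k|\le\lambda+\ell|e_k|\qquad\text{for all such }k.
\end{equation}

\emph{Step 2: the error on $a_k$.} For fixed $k$ and $\nu$, let $M_{k,\nu}$ be the average \eqref{update} with each term centred by its conditional mean $\E_j$. These terms are bounded, because $|B_j|\le CN^{-\beta}$. By Azuma's inequality, w.h.p.\ $|M_{k,\nu}|\le\ell\nu^{-1/2}$ for all $k$ and $\nu$.

We compare the conditional means with the identity
\[
a_{k-1}=\frac1\nu\sum_{j=k-\nu}^{k-1}\big(a_j+(j-k+\nu)(a_j-a_{j-1})\big).
\]
If the indicator in \eqref{update} equals one, Lemma \ref{step} and \eqref{Gerr} give
\[
\nu\,\big|\E_jB_j/\tilde G_j-(a_j-a_{j-1})\big|\le CN^{\beta-1}(\lambda+\ell^2|e_j|).
\]
For $\nu=n_k$, the indicator can vanish only if $n_k=n_-$. The omitted term is then $O(n_-/N)=O(n_-^{-1/2})$. Therefore, for $k>n_-$,
\begin{equation}\label{master}
|e_k|\le|M_{k,n_k}|+Cn_-^{-1/2}\mathbf 1_{\{n_k=n_-\}}+CN^{-\beta/2-\delta}+\frac C{n_k}\sum_{j=k-n_k}^{k-1}\big(\ell^2N^{\beta-1}|e_j|+\ell e_j^2\big).
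\end{equation}
By induction, $|e_k|\le3\ell N^{-1/3}$. It follows that $|e_k|$ is at most $2\ell n_k^{-1/2}$ plus $o(1)$ times an average of the preceding $|e_j|$. The Hardy-Littlewood maximal inequality for square summable sequences yields
\begin{equation}\label{energy}
\sum_ke_k^2\le C+C\ell^2\sum_{k>n_-}1/n_k .
\end{equation}

\emph{Step 3: short windows are rare.} For fixed $k$, the sequence $S_i=\dot F(i/N,a_k)$ is a random walk. We have $\int(1-\cos(\xi\,\partial_aw_a(y)))\,dy\ge c|\xi|$ for large $|\xi|$, so the density of $S_k$ is at most $CN/k$. Let $n_-\le\nu<k$ and $\eta\ge\nu N^{-\beta}$. Since $F(t,\cdot)$ has the law of $a\mapsto t^aF(1,a)$, each $S_i$ with $i\le\nu+1$ is $O_\P(\ell(\nu/N)^\beta)=o_\P(\eta)$. The Markov property at the first entrance in $(-3\eta,3\eta)$ gives
\begin{equation}\label{hit}
\P\Big(\min_{k-\nu\le j<k}|S_{j-1}|<3\eta\Big)\le2\,\P(|S_k|\le4\eta)\le C\eta N/k .
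\end{equation}
Define $n_k^\circ$ like $n_k$, with the inequality in \eqref{window} replaced by $|S_{j-1}|\ge3\nu N^{-\beta}$. By \eqref{Gerr}, for $k-\nu\le j<k$,
\[
|\tilde G_j-S_{j-1}|\le\lambda+3\ell^2N^{-1/3}+C\ell\nu/N\le\nu N^{-\beta}.
\]
Hence $n_k\ge n_k^\circ$. Summing \eqref{hit} over $\nu$ gives, for every $n_-<k\le N$,
\[
\E[1/n_k^\circ]\le1/n_++1/(k-1)+C\ell N^{1-\beta}/k .
\]
By Markov's inequality, w.h.p.\ the right side of \eqref{energy} is $\prec N^{1-\beta}$. Together with $|e_k|\le3\ell N^{-1/3}$ and \eqref{tight}, this excludes $\tau\le N$. So w.h.p.\ all the bounds above hold up to $N$.

\emph{Step 4: conclusion.} Take $k=k_0$ and a small constant $\eta$. By \eqref{hit}, with probability at least $1-C\eta-o(1)$ we have $|\tilde G_j|\ge\eta$ for $k-n_+\le j<k$. Then $n_k=n_+$, and $M_{k,n_+}$ is unchanged if its indicators are replaced by those of $\{|\tilde G_j|\ge\eta\}$. The modified sum has variance at most
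\[
\frac C{n_+\ell^2}+\frac{Cn_+N^{-2\beta}}{\eta^2}\le\frac C{\eta^2N^\beta\ell}.
\]
By the Cauchy-Schwarz inequality and $\tau>N$, the last term of \eqref{master} is $\prec N^{(\delta-1)/2}+N^{-2/3}$, which is negligible. Hence $e_{k_0}=O_\P((N^\beta\ell)^{-1/2})$, and $a_{k_0}-a(t_0)=O(1/N)$. $\square$

\head{Proof of the lower bound in Theorem \ref{thLevy}}

We use the two-point method. If two laws of the data are within $1/2$ in total variation, then under one of them any estimator errs by at least half the separation of the parameters, with probability at least $1/4$.

Fix a smooth $\phi:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. For a width $n=o(N)$ tending to infinity, put
\begin{equation}\label{alt}
\varphi(v)=\phi\big((v-k_0)/n\big),\qquad a^\epsilon(t)=a+\epsilon\varphi(Nt).
\end{equation}
Here we take $a=\beta$, $n=\lceil(\ell\rho_N)^{-2}\rceil$ and $\epsilon=\eta\rho_N$. For large $N$, $\rho_N=\min(r_N,(N^\beta\ell)^{-1/2})$. So $\epsilon N/n\le\eta$, and $a^\epsilon$ defines an element of $\mathcal C$ if $\eta$ is small.

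Under $a^0$ the increments are i.i.d. Under $a^\epsilon$, truncate the drift $N^{-a_j}b_j$ in \eqref{incr} at $\pm\eta^{-1/2}\epsilon/n$. By \eqref{tight}, this changes the data with a probability that tends to $0$ with $\eta$, uniformly in $N$. By (P4), for parameters near $(\beta,0,0)$, the $\chi^2$ divergence of $\f(\cdot\,;a',\sigma,b)$ from $\f(\cdot\,;\beta,0,0)$ is $O((a'-\beta)^2+\sigma^2+b^2)$. The same holds for the Kullback divergence. Only $O(n)$ increments are affected by the perturbation. By the chain rule and convexity, the Kullback divergence of the truncated data from the data under $a^0$ is at most
\[
Cn\Big(\epsilon^2\ell^2+\frac{N^{2\beta}\epsilon^2}{\eta n^2}\Big)\le C\eta^2+C\eta N^{2\beta}\ell^2\rho_N^4\le C\eta .
\]
We conclude with Pinsker's inequality, for small $\eta$. $\square$

\head{Proof of Theorem \ref{thLmmm}(ii) and (iii)}

Let $(a,d)$ correspond to the given interior point. In both cases $a<1$, so $-1<d<1/2$. We keep $d$ constant and use \eqref{alt} with $n=\lceil Nr_N\rceil$ and $0\le\epsilon\le\eta r_N$. For small $\eta$ these parameters belong to $\mathcal C$. Changing $\epsilon$ moves both $\alpha(t_0)$ and $H(t_0)$ by comparable amounts. Let $\mathbf Y^\epsilon=(N^HY(k/N))_{1\le k\le N}$, where $H=a+d$.

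\emph{Step 1: Gaussian marks.} The points $(v,z)=(Nx,N^aw_a(y))$ have intensity $c|z|^{-1-\alpha}dv\,dz$. We may thus write $z=s\g$, with $(v,s)$ as in Lemma \ref{cov} and independent standard Gaussian marks $\g$. Then
\[
\mathbf Y^\epsilon=\sum_{(v,s)}\big(s\g f_v+R^\epsilon_{v,s}(\g)\big),\qquad R^\epsilon_{v,s}(\g)=s\g\Big(\frac{w_{a+\epsilon\varphi}(y)}{w_a(y)}-1\Big)f_v,
\]
where $y$ is a function of $s\g$ and products of sequences are taken termwise.

Put $W=(1+|v|/N)(s+1/s)$. Outside the range $(NW)^{-3}\le|\g|\le(NW)^3$, we hold the ratio at its boundary value. The expected number of points affected is $O(N^{-2})$, so w.h.p.\ the data are unchanged. Now $R^\epsilon_{v,s}$ is odd and Lipschitz. Its derivative is $s(M-1)f_v$, where $M$ is $w'_{a+u}(y)/w'_a(y)$ or $w_{a+u}(y)/w_a(y)$, taken at $u=\epsilon\varphi$. Both ratios equal $|y|^{-u}$ times an analytic function of $u$, and $|\log|y||\le C\log(NW)$. Expanding in $u$ gives
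\begin{equation}\label{series}
(R^\epsilon_{v,s})'=s\sum_{j\ge1}M_j\epsilon^j\varphi^jf_v,\qquad\sum_{j\ge i}j^3\epsilon^j\sup_\g|M_j|\le C(\epsilon\ell)^iW^\delta\quad(i=1,2).
\end{equation}

\emph{Step 2: deterministic bounds.} Suppose that $f$ is supported on $O(R)$ integers, with $|f|\le B$ and $|\nabla^2f|\le B/R^2$. Since $|R\omega|^{2+2d}\le1+|R\omega|^4$, Plancherel's formula gives
\begin{equation}\label{bump}
\|f\|_*\le CBR^{-1/2-d}.
\end{equation}
Define $\Delta_{j,v}$ by
\begin{equation}\label{split}
\varphi^jf_v=\varphi(v)^jf_v+\Delta_{j,v}+f_v(k_0)\varphi^j .
\end{equation}
Let $e(u)=1+|u|^d$ for $|u|\le2$ and $e(u)=|u|^{d-1}$ otherwise, so that $e\in L^q$ for $q$ near $\alpha$. We claim that
\begin{gather*}
\|f_v\|_*\le C(1+\dist(v,\Z)^d),\qquad\|\varphi^j\|_*\le Cj^2n^{-1/2-d},\\
\|\Delta_{j,v}\|_*\le Cj^2n^{-1/2}e\big((v-k_0)/n\big).
\end{gather*}
For the first bound, cut $|\cdot-v|^d$ smoothly into pieces at dyadic distances $R\ge1$ from $v$. By \eqref{bump}, they contribute $CR^{-1/2}$ each, apart from the innermost one, which gives the stated term. The second bound is \eqref{bump}. For the third, note that up to a constant
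\[
\Delta_{j,v}=(\varphi^j-\varphi(v)^j)\,|\cdot-v|^d-|k_0-v|^d\varphi^j .
\]
If $|v-k_0|>2n$, apply \eqref{bump} with $R=n$ and $B=Cj^2n|v-k_0|^{d-1}$. Otherwise, the dyadic pieces of the first term contribute $Cj^2R^{-1/2}\min(1,R/n)$, whose sum is $O(j^2n^{-1/2})$. The second term is covered by the bound on $\|\varphi^j\|_*$.

\emph{Step 3: proof of (ii).} Condition on the pairs $(v,s)$, and put $\Sigma=\sum s^2f_vf_v^T$. Then $\mathbf Y^0$ has law $\mathcal N(0,\Sigma)$. We apply Lemma \ref{gauss} to $\mathbf Y^\epsilon$. The three terms of \eqref{split} give $\vartheta\le\vartheta_1+\vartheta_2+\vartheta_3$.

For each point we have $s\|f_v\|_\Sigma\le1$. Also, $\Sigma$ dominates the matrix $\Sigma_0$ formed from the other points. By (P2), Lemma \ref{cov} and Jensen's inequality,
\[
\E\vartheta_1^2\le C\epsilon^2\ell^2\int_{|v-k_0|\le n}\int_0^\infty W^{2\delta}\min(1,s^2\|f_v\|_*^2)\,\frac{ds\,dv}{s^{1+\alpha}}\le Cn\epsilon^2\ell^2\le C\eta^2,
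\]
since $\alpha d>-1$. In the same way, for $i=2,3$,
\[
\E\min(1,\vartheta_i^2)\le C\iint\min\big(1,W^{2\delta}s^2B_i(v)^2\big)\frac{ds\,dv}{s^{1+\alpha}},
\]
where $B_2=\epsilon\ell n^{-1/2}e((v-k_0)/n)$ and $B_3=\epsilon\ell n^{-1/2-d}|f_v(k_0)|$. Without $W$, the integral would be $C\|B_i\|_\alpha^\alpha$. The factor $W^{2\delta}$ changes the exponents by $O(\delta)$, and so costs $N^{O(\delta)}$. Since $\int|f_v(k_0)|^\alpha dv\asymp N^{\alpha H}$, we have
\[
\|B_2\|_\alpha\le Cn^{a-1},\qquad\|B_3\|_\alpha\le CN^Hn^{-1-d}=N^{(H-2+2a)/3+o(1)}.
\]
So $\vartheta_2=o_\P(1)$ always, and $\vartheta_3=o_\P(1)$ if $H<2-2a$. In that case the laws of $\mathbf Y^0$ and $\mathbf Y^{\eta r_N}$ are within $C\eta+o(1)$ in total variation. This proves (ii).

Even without the condition $H<2-2a$, the terms $j\ge2$ contribute $o_\P(1)$ to $\vartheta_3$. Indeed they carry an extra factor $\epsilon\ell$, and $N^Hn^{-3/2-d}=N^{(H+2a-3)/3+o(1)}$. Only the direction $\varphi$ remains to be controlled.

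\emph{Step 4: proof of (iii).} We create Gaussian noise in the direction $\varphi$ from jumps near $x=2$. Fix a small $\delta_1>0$, take $\delta$ much smaller than $\delta_1$, and put $\tau=N^{-\delta_1}$. Fix an integer $D>3/\delta_1$. We compare $\epsilon_1=\eta r_N$ with $\epsilon_2=(1-\tau^2)\epsilon_1$.

Take independent variables as follows: $\xi_i$ uniform on $[i,i+\frac12]$ for $0\le i\le D$, $\zeta_0$ uniform on $[2,3]$, $\zeta_i$ uniform on $[1,1+\eta]$ for $1\le i\le D$, and $\g_\circ$ standard Gaussian. Let $\lambda_i=\prod_{l\ne i}(\xi_i-\xi_l)^{-1}$. These weights annihilate the polynomials of degree less than $D$. Add to $\Pi$ the $D+1$ points defined by
\[
x_i=2+\tau\xi_i,\qquad w_a(y_i)=\tau^a(\zeta_i+\eta^2\lambda_i\g_\circ).
\]
They have a joint density. By (P2), the law of the enlarged process is absolutely continuous with respect to that of $\Pi$. The map $(x,y)\mapsto((x-2)/\tau,\tau y)$ preserves $\mu$ and removes $\tau$ from the construction. So the distribution of the likelihood ratio does not depend on $N$. An event of probability at least $1/4$ for the enlarged process thus has probability at least $c$ for $\Pi$. It is therefore enough to treat the enlarged process.

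Put $\mathcal K(t,x)=|t-x|^d-|x|^d$. For $\epsilon\in\{\epsilon_1,\epsilon_2\}$ and $|\g_\circ|\le1/\eta$, the derivative in $\g_\circ$ of the contribution of the added points is
\begin{equation}\label{cluster}
\eta^2\tau^aN^H\sum_{i=0}^D\lambda_i\Big(1+\sum_{j\ge1}M_j(y_i)\epsilon^j\varphi^j\Big)\mathcal K(\cdot/N,x_i),\qquad M_1(y)=\text{const}-\log|y|.
\end{equation}
Let $X=\alpha\,\mathcal K(t_0,2)\sum_i\lambda_i\log\zeta_i$. For small $\eta$ we have $|X|\ge c$, and
\[
\sum_i\lambda_iM_1(y_i)\mathcal K(k_0/N,x_i)=X+O(\eta)+o(1).
\]
Put $u_\circ=\eta^2\tau^aN^H\epsilon_1X\varphi$. The term of order zero in \eqref{cluster} is uniformly $O(N\tau^D)=o(N^{-2})$. We split the other terms by \eqref{split} and use Step 2. This shows that \eqref{cluster} equals $(1+O(\eta)+o(1))u_\circ$ plus a remainder. Since $\|f\|_*\le C\sqrt N\max|f|$, Lemma \ref{cov} bounds the $\Sigma_0$-norm of the remainder, uniformly in $|\g_\circ|\le1/\eta$, by
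\[
o_\P(1)+O_\P\big(n^{a-1}+N^Hn^{-3/2-d}\big)=o_\P(1).
\]

Call an original point \emph{heavy} if $sW^\delta|f_v(k_0)|>N^H\tau^q$, where $q=4/(2-\alpha)$. For small $\delta_1$, the points used in $\Sigma_0$ are not heavy, because for them the left side is $O(N^{\max(d,0)})$. The expected number of heavy points with $|v-k_0|\le n$ is at most $N^{O(\delta)}\tau^{-q\alpha}(r_N+r_N^{\alpha H})$, so w.h.p.\ there is none. Integration as in Step 3 gives
\begin{equation}\label{heavy}
\sum s^2W^{2\delta}f_v(k_0)^2=\begin{cases}O_\P(N^{2H+O(\delta)})&\text{over all original points,}\\O_\P(N^{2H+O(\delta)}\tau^4)&\text{over those that are not heavy.}\end{cases}
\end{equation}

We condition on all pairs $(v,s)$, on the marks of the heavy points, and on $(\xi_i,\zeta_i)$. Let $\mathbf m^\epsilon$ be the contribution of the heavy points together with that of the added points at $\g_\circ=0$. Put
\[
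\Sigma=u_\circ u_\circ^T+\sum_{\text{not heavy}}s^2f_vf_v^T .
\]
Then $\|u_\circ\|_\Sigma\le1$, so $\epsilon_1\|\varphi\|_\Sigma\le C\eta^{-2}\tau^{-1}N^{-H}$.

We apply Lemma \ref{gauss} to $\mathbf Y^\epsilon-\mathbf m^\epsilon$. The nonlinear part in $\g_\circ$ is held constant for $|\g_\circ|\ge1/\eta$, which changes the data with probability $O(\eta)$. By the analysis of \eqref{cluster}, it contributes $O(\eta)+o_\P(1)$ to $\vartheta$. The bounds of Step 3 on $\vartheta_1$, $\vartheta_2$ and the terms $j\ge2$ of $\vartheta_3$ still hold. By \eqref{heavy}, the term $j=1$ of $\vartheta_3$ is $O_\P(\tau N^{O(\delta)})$. So, for both values of $\epsilon$, the conditional law of $\mathbf Y^\epsilon$ is at expected distance at most $C\eta+o(1)$ from $\mathcal N(\mathbf m^\epsilon,\Sigma)$.

It remains to compare the means. We have $\epsilon_1^j-\epsilon_2^j\le j\tau^2\epsilon_1^j$. The heavy points contribute terms that are odd in their independent marks, hence orthogonal, and w.h.p.\ they all have $\varphi(v)=0$. We use \eqref{series}, \eqref{split} and the first line of \eqref{heavy}, and treat the $D+1$ added points by the same expansion. This gives
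\[
\|\mathbf m^{\epsilon_1}-\mathbf m^{\epsilon_2}\|_\Sigma=O_\P\big(\tau^2\cdot\tau^{-1}N^{O(\delta)}\big)=o_\P(1).
\]
This quantity bounds the total variation distance between the two Gaussian laws. For small $\eta$, the laws of $\mathbf Y^{\epsilon_1}$ and $\mathbf Y^{\epsilon_2}$ are therefore eventually within $1/2$. The separation is $\epsilon_1-\epsilon_2=\eta r_NN^{-2\delta_1}$, and $\delta_1$ is arbitrarily small. This proves (iii). $\square$

\begin{thebibliography}{99}\small
\bibitem{AJ} Y. A\"it-Sahalia, J. Jacod. Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} 76 (2008).
\bibitem{AH} A. Ayache, J. Hamonier. Uniformly and strongly consistent estimation for the Hurst function of a linear multifractional stable motion. arXiv:1407.3395.
\bibitem{Bull} A. D. Bull. Near-optimal estimation of jump activity in semimartingales. arXiv:1409.8150.
\bibitem{Dang} T. T. N. Dang. Estimation of the multifractional function and the stability index of linear multifractional stable processes. arXiv:1711.08181.
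\bibitem{DR} R. Davis, S. Resnick. Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.} 14 (1986).
\bibitem{FLV} K. J. Falconer, J. L\'evy V\'ehel. Multifractional, multistable, and other processes with prescribed local form. \emph{J. Theoret. Probab.} 22 (2009).
\bibitem{JT} J. Jacod, V. Todorov. Efficient estimation of integrated volatility in presence of infinite variation jumps. \emph{Ann. Statist.} 42 (2014).
\bibitem{LP} G. Last, M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LG} R. Le Gu\'evel. An estimation of the stability and the localisability functions of multistable processes. arXiv:1005.1519.
\bibitem{LG2} R. Le Gu\'evel. Goodness-of-fit test for multistable L\'evy processes. hal-02275584.
\bibitem{LGLV} R. Le Gu\'evel, J. L\'evy V\'ehel. A Ferguson-Klass-LePage series representation of multistable multifractional motions and related processes. \emph{Bernoulli} 18 (2012).
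\bibitem{LLL} R. Le Gu\'evel, J. L\'evy V\'ehel, L. Liu. On two multistable extensions of stable L\'evy motion and their semimartingale representation. hal-00730680.
\bibitem{Mas} H. Masuda. Joint estimation of discretely observed stable L\'evy processes with symmetric L\'evy density. \emph{J. Japan Statist. Soc.} 39 (2009).
\bibitem{MOP} S. Mazur, D. Otryakhin, M. Podolskij. Estimation of the linear fractional stable motion. arXiv:1802.06373.
\bibitem{MW} F. Mies, B. Wilkens. Rough Hurst function estimation. arXiv:2511.10103.
\bibitem{Ram} R. Ramer. On nonlinear transformations of Gaussian measures. \emph{J. Funct. Anal.} 15 (1974).
\bibitem{ST} G. Samorodnitsky, M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall, 1994.
\bibitem{SH} J. Shen, T. Hsing. Hurst function estimation. \emph{Ann. Statist.} 48 (2020).
\bibitem{Zol} V. M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.
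\end{thebibliography}

\end{document}
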